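\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[An overdetermined Robin problem and applications]{Classification of convex solutions to an overdetermined Robin problem and applications to the first Robin eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the overdetermined problem
\[
\begin{cases}
-\Delta u=\Lambda u^p,\quad u>0 &\text{in }\Omega\subset\mathbb R^n,\\[1mm]
\dfrac{\partial u}{\partial\nu}+\beta u=0 &\text{on }\partial\Omega,\\[2mm]
|\nabla^{\partial\Omega}u|^2+\beta(H-\beta)u^2-\dfrac{2\Lambda}{p+1}u^{p+1}=\text{const} &\text{on }\partial\Omega,
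\end{cases}
\]
where $n\ge2$, $\Lambda,\beta>0$, $p\in[0,1]$, and $H$ is the mean curvature. We prove that a smooth bounded convex domain carrying a solution is a ball. The proof is a boundary-adapted P-function argument, with a weight built from the radial solution. It follows that, in every dimension and for every $\beta>0$, balls are the only smooth convex domains that are stationary at fixed volume for the first Robin eigenvalue. The same holds for the Robin torsional rigidity, for which we also give an explicit deficit estimate.
\end{abstract}

\maketitle

\section{Introduction}

The isoperimetric and Faber--Krahn inequalities single out the ball as a minimizer. Two classical rigidity theorems say more: the ball is the only \emph{critical point}. For the perimeter this is Alexandrov's theorem \cite{Ale62}. For the Dirichlet torsional rigidity and the first Dirichlet eigenvalue it is due to Serrin \cite{Ser71}. The integral proofs of Reilly \cite{Rei77} and Weinberger \cite{Wei71} have since become basic tools in geometric PDE.

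The Robin boundary condition interpolates between these two theories. Let $\Omega\subset\mathbb R^n$, $n\geq2$, be a smooth bounded domain with boundary $\Sigma$. For $\beta>0$ and $1\le q\le 2$, set
\begin{equation}\label{eq:lambdaq}
\lambda_q(\Omega):=\min_{u\in H^1(\Omega)\setminus\{0\}}
\frac{\int_\Omega|\nabla u|^2+\beta\int_\Sigma u^2}{\left(\int_\Omega|u|^q\right)^{2/q}}.
\end{equation}
Thus $\lambda_2$ is the \emph{first} Robin eigenvalue and $1/\lambda_1$ is the Robin torsional rigidity. Balls minimize $\lambda_q$ at fixed volume. This was proved by Bossel \cite{Bos86} and Daners \cite{Dan06} for $q=2$, and by Bucur and Giacomini \cite{BG15} for $1\le q\le2$.

Much less is known about the other critical points. Write
\[
g(t):=\Lambda t^p,\qquad G(t):=\frac{\Lambda}{p+1}t^{p+1},\qquad p=q-1 .
\]
Let $\nu$ be the outer unit normal, $\II$ the second fundamental form (positive on spheres), and $H=\operatorname{tr}\II$. A minimizer in \eqref{eq:lambdaq} solves
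\begin{equation}\label{eq:robin}
\begin{cases}
-\Delta u=g(u),\quad u>0&\text{in }\overline\Omega,\\[1mm]
\dfrac{\partial u}{\partial\nu}+\beta u=0&\text{on }\Sigma,
\end{cases}
\end{equation}
for some $\Lambda>0$. Stationarity of $\Omega$ at fixed volume adds the condition (see \cite{BW15} and Section~\ref{sec:stationary})
\begin{equation}\label{eq:over}
J:=|\nabla^\Sigma u|^2+\beta(H-\beta)u^2-2G(u)\equiv-C\qquad\text{on }\Sigma
\end{equation}
for some constant $C$. The question is whether \eqref{eq:robin}--\eqref{eq:over} forces $\Omega$ to be a ball. Neither $u$ nor $|\nabla u|$ nor $H$ is known to be constant on $\Sigma$, and the usual method of moving planes does not apply.

Our first theorem answers this question for convex domains.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $\Lambda,\beta>0$ and $0\le p\le1$. Let $\Omega\subset\mathbb R^n$ be a smooth bounded convex domain. If $u\in C^\infty(\overline\Omega)$ satisfies \eqref{eq:robin} and \eqref{eq:over} for some $C\in\mathbb R$, then $\Omega$ is a ball and $u$ is radial.

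For $p=0$, convexity can be weakened to $H\ge0$ and $\II\ge-\beta$.
\end{theorem}

The following related results were available before.
\begin{enumerate}
\item The formal limits $\beta\to0$ and $\beta\to\infty$ are the theorems of Alexandrov and Serrin. For finite $\beta$, Bandle and Wagner \cite{BW15} studied the problem near the ball through the second domain variation.

\item In the plane, Li and Yang \cite{LY26} recently proved rigidity for the Robin torsion problem by means of an Airy stress function. Their Theorem 6.1 covers simply connected planar domains, with no convexity assumption, and sources satisfying $g>0$, $g'\le0$. It therefore contains the case $n=2$, $p=0$ of Theorem~\ref{thm:main}, but no case with $p>0$ or $n\geq3$.

\item Integral identities for the Robin torsion problem, under a lower bound on the principal curvatures, were considered by Gavitone and Molinarolo \cite{GM}. We have not been able to compare hypotheses with that preprint, and claim no priority for any overlap when $p=0$.
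\end{enumerate}
To our knowledge Theorem~\ref{thm:main} is new for every $p\in(0,1]$ and every $n\ge2$. In particular, this includes the eigenvalue problem in the plane.

The method comes from Cai and Shouman \cite{CS26}, who classified the solutions of the Liouville equation on the disk with a nonlinear Robin condition. They integrate the Laplacian of a P-function and remove the boundary terms of unknown sign with a conservation law and a weight. What remains is an identity all of whose terms have one sign. Their weight has pure-trace Hessian and vanishes on the boundary, so it is unavailable when the domain is unknown. We use instead the weight
\[
h=|\nabla U|^2+2G(U)-C,
\]
where $U$ is a radial solution with the same constant $C$, and we regard $h$ as a function of the value of $U$. Up to the constant, this is the classical P-function of Payne \cite{Pay68,Spe81}, evaluated on the model. With this choice, the boundary terms containing no derivatives factor into two functions of the same sign. The comparison with the model goes through a pseudo-radial function, a device taken from \cite{BM20,ABM}.

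We call $\Omega$ \emph{stationary} for $\lambda_q$ if $\frac{d}{dt}\big|_{t=0}\lambda_q(F_t(\Omega))=0$ for every smooth family of diffeomorphisms $F_t$ with $F_0=\mathrm{id}$ and $|F_t(\Omega)|=|\Omega|$. We call it a \emph{local minimizer} if $\lambda_q(F_t(\Omega))\ge\lambda_q(\Omega)$ for every such family and all small $|t|$.

\begin{theorem}\label{thm:stationary}
Let $n\geq2$, $\beta>0$ and $1\le q\le2$. A smooth bounded convex domain in $\mathbb R^n$ that is stationary for $\lambda_q$, or is a local minimizer of $\lambda_q$, is a ball. In particular, this holds for the first Robin eigenvalue.
\end{theorem}

Our identity holds for every solution of \eqref{eq:robin}, with an error term that measures the failure of \eqref{eq:over}. For the torsion problem this gives a deficit estimate in the spirit of \cite{MP20}.

\begin{corollary}\label{cor:deficit}
Let $\Omega$ be smooth, bounded and convex, and let $u$ solve \eqref{eq:robin} with $g\equiv n$. Suppose that $\max_\Sigma J<0$, and define $R>0$ by $R^2+\frac{n+1}{\beta}R=-\max_\Sigma J$. Then
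\[
\frac{R}{n\beta}\int_\Omega|\nabla^2u+I|^2+\frac{n+1}{\beta}\int_\Sigma(\beta u-R)^2\le 2n|\Omega|\,\osc_\Sigma J .
\]
\end{corollary}

We do not settle the problem for general non-convex domains. Remark~\ref{rem:convex} shows where convexity is used.

\medskip
\noindent\textbf{AI disclosure statement.} This manuscript was written by an AI system.

\medskip
\noindent\textbf{Organization of the rest of the paper.} Section~\ref{sec:class} contains the integral identity and the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:stationary} is deduced in Section~\ref{sec:stationary}, and Corollary~\ref{cor:deficit} in Section~\ref{sec:deficit}.

\section{Classification results}\label{sec:class}

We prove Theorem~\ref{thm:main} in the following form, which also identifies the solution.

\begin{theorem}\label{thm:precise}
Let $u\in C^\infty(\overline\Omega)$ satisfy \eqref{eq:robin} and \eqref{eq:over}. Assume one of the following:
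\begin{enumerate}
\item $0\le p\le1$ and $\II\ge0$;
\item $p=0$, $H\ge0$ and $\II\ge-\beta$.
\end{enumerate}
Then $C>0$, and there is $x_0\in\mathbb R^n$ such that
\[
\Omega=B_{\sqrt{2t_*}}(x_0),\qquad u(x)=\Phi\Big(\frac{|x-x_0|^2}{2}\Big),
\]
where $\Phi$ and $t_*$ are given by Lemma~\ref{lem:match}.
\end{theorem}

The plan is as follows. We write $u=\Phi(\varphi)$, so that $\varphi=|x-x_0|^2/2$ on the model. We then integrate a weighted divergence identity for $\varphi$; see \eqref{eq:divZ}. The interior term without a sign is removed by the conservation law for dilations, and the mean curvature is removed by \eqref{eq:over}. This leads to \eqref{eq:key}. All signs in that identity follow from one inequality for the profile $\Phi$.

We begin with the conservation law.

\begin{lemma}\label{lem:variation}
Let $u$ solve \eqref{eq:robin}. For every smooth vector field $X$ on $\overline\Omega$,
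\begin{equation}\label{eq:variation}
\int_\Omega\Big[(|\nabla u|^2-2G(u))\dv X-2\langle\nabla_{\nabla u}X,\nabla u\rangle\Big]+\beta\int_\Sigma u^2\dv_\Sigma X=\int_\Sigma J\langle X,\nu\rangle .
\end{equation}
In particular,
\begin{equation}\label{eq:pohozaev}
\int_\Omega\big[(n-2)|\nabla u|^2-2nG(u)\big]+(n-1)\beta\int_\Sigma u^2=\int_\Sigma J\langle x,\nu\rangle,
\end{equation}
and \eqref{eq:over} implies $C>0$.
\end{lemma}

\begin{proof}
The tensor $T=(|\nabla u|^2-2G(u))I-2\nabla u\otimes\nabla u$ is divergence-free. Hence the interior integral in \eqref{eq:variation} equals $\int_\Sigma T(X,\nu)$. By the Robin condition,
\[
T(X,\nu)=\big(|\nabla^\Sigma u|^2-\beta^2u^2-2G(u)\big)\langle X,\nu\rangle+2\beta u\langle\nabla^\Sigma u,X\rangle .
\]
On the other hand,
\[
\int_\Sigma u^2\dv_\Sigma X=\int_\Sigma\big(Hu^2\langle X,\nu\rangle-2u\langle\nabla^\Sigma u,X\rangle\big).
\]
These two formulas give \eqref{eq:variation}, and $X=x$ gives \eqref{eq:pohozaev}.

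Since $p\le1$, we have $2\int_\Omega G(u)\ge\int_\Omega ug(u)=\int_\Omega|\nabla u|^2+\beta\int_\Sigma u^2$. If $J\equiv-C$, then \eqref{eq:pohozaev} yields $nC|\Omega|\ge2\int_\Omega|\nabla u|^2+\beta\int_\Sigma u^2>0$.
\end{proof}

The function $\Phi(|x|^2/2)$ solves $-\Delta U=g(U)$ when
\begin{equation}\label{eq:ode}
2t\Phi''+n\Phi'+g(\Phi)=0,\qquad\Phi(0)=a>0 .
\end{equation}
We will need $\Phi$ for negative $t$ as well, because $u$ may exceed $a$. With $\Psi:=-\Phi'$, equation \eqref{eq:ode} reads
\begin{equation}\label{eq:volterra}
\Psi(t)=\frac12\int_0^1s^{\frac n2-1}g(\Phi(st))\,ds .
\end{equation}
By the contraction principle there is a unique solution near $t=0$, and it is smooth by \eqref{eq:volterra}. We continue it as long as it stays positive. Then $\Psi>0$, and differentiating \eqref{eq:volterra} gives $\Phi''\ge0$.

For $t<0$ we have $g(a)\le n\Psi\le g(\Phi)$. As $p\le1$, the solution exists on $(-\infty,0]$ and tends to $+\infty$ at $-\infty$. For $t>0$ we have $n\Psi\ge g(\Phi)$, so $\Phi$ has a first zero $t_0<\infty$ if $p<1$. The same is true for $p=1$, where $\Phi(r^2/2)$ is a multiple of $r^{1-n/2}$ times the Bessel function of order $\frac n2-1$ at $\sqrt\Lambda\,r$. By \eqref{eq:volterra}, $\Psi(t_0)>0$. Thus $\Phi$ is a decreasing diffeomorphism from $(-\infty,t_0)$ onto $(0,\infty)$.

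On this interval define
\[
k:=\frac{\Phi''}{\Psi}\ge0,\qquad \rho:=\frac{k\Phi}{\Psi},\qquad M:=2t\Psi^2+2G(\Phi),\qquad m:=(n-1)\Phi\Psi .
\]
From \eqref{eq:ode} we obtain $2tk=n-g(\Phi)/\Psi$ and
\begin{equation}\label{eq:derivatives}
\Psi'=-k\Psi,\quad \Big(\frac\Phi\Psi\Big)'=\rho-1,\quad M'=-2(n-1)\Psi^2,\quad (M-m)'=-(n-1)(1-\rho)\Psi^2 .
\end{equation}

For $p=1$ and $t>0$, the first inequality of the next lemma is a Tur\'an inequality for Bessel functions; compare \cite{Sza50}.

\begin{lemma}\label{lem:turan}
On $(-\infty,t_0)$ we have $\rho<1$ and $kM<(n-\rho)\Psi^2$.
\end{lemma}

\begin{proof}
Put
\[
z:=\frac{g(\Phi)}{\Psi}>0,\qquad \theta:=\frac{2}{p+1}\ge1,\qquad D:=z(1-\theta\rho)-\rho .
\]
Since $2tk=n-z$ and $2G(\Phi)=\theta z\Phi\Psi$, we have $kM=(n-\rho-D)\Psi^2$. Moreover, $D>0$ implies $\rho<z/(\theta z+1)<1$. It therefore suffices to show that $D>0$.

Differentiating the definition of $z$ and the relation $2tk=n-z$ gives
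\begin{equation}\label{eq:zrho}
z'=\frac{\Psi}{\Phi}\,z(\rho-p),\qquad 2t\rho'=-2\rho-z(\rho-p)-(n-z)(1-\rho).
\end{equation}
At $t=0$ we have $z=n$, and hence $\rho=np/(n+2)$. As $\theta p\le1$ and $p\le 1$, it follows that $D(0)\ge n-\frac{n(n+1)}{n+2}>0$.

Suppose that $D$ vanishes somewhere, and let $t$ be a zero closest to the origin. Then $tD'(t)\le0$. At this point
\[
z(1-\theta\rho)=\rho,\qquad \theta z+1=\frac z\rho,\qquad 0<\rho<\frac1\theta\le1,\qquad \frac{2t\Psi}{\Phi}=\frac{n-z}{\rho}.
\]
Using \eqref{eq:zrho} and $z(2\rho-p-1)=-(p+1)\rho$, we find
\begin{align*}
\frac\rho z\,2tD'
&=(1-\theta\rho)(n-z)(\rho-p)+2\rho+z(\rho-p)+(n-z)(1-\rho)\\
&=n\big[(1-\rho)-(p-\rho)(1-\theta\rho)\big]+\rho(1-\rho).
\end{align*}
The right-hand side is positive, because $(p-\rho)(1-\theta\rho)\le(1-\rho)(1-\theta\rho)<1-\rho$. This is a contradiction.
\end{proof}

Next we fix the amplitude $a$. Given $C>0$, set
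\[
h:=M-C,\qquad B:=\beta^2\Phi^2+2G(\Phi)-C .
\]

\begin{lemma}\label{lem:match}
For every $C>0$ there are $a>0$ and $t_*\in(0,t_0)$ such that both
\[
h-m\qquad\text{and}\qquad B-h=\beta^2\Phi^2-2t\Psi^2
\]
are positive for $t<t_*$, vanish at $t_*$, and are negative for $t>t_*$.
\end{lemma}

\begin{proof}
By \eqref{eq:derivatives} and Lemma~\ref{lem:turan}, $\Psi/\Phi$ is increasing. Thus $2t\Psi^2/\Phi^2$ is negative for $t<0$ and increases from $0$ to $+\infty$ on $[0,t_0)$. So for each $a$ there is a unique $t_*=t_*(a)$ at which $B-h$ has the stated behavior.

For the same reason $N:=M-m$ is strictly decreasing, and $N(t_0)=2t_0\Psi(t_0)^2>0$. It remains to arrange that $N(t_*)=C$. Indicating the amplitude by a subscript, we have
\[
\Phi_a(t)=a\,\Phi_1(a^{p-1}t),\qquad N_a(t)=a^{p+1}N_1(a^{p-1}t).
\]
Hence $t_*(a)$ is continuous, and $a^{-p-1}N_a(t_*(a))$ lies between two positive constants independent of $a$. The intermediate value theorem now provides $a$.
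\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
For later use, in Steps 1 and 2 we let $u$ be any solution of \eqref{eq:robin} and $C$ any positive number. We put
\[
e:=-(J+C).
\]
Under the hypotheses of the theorem, $C>0$ by Lemma~\ref{lem:variation} and $e\equiv0$.

\medskip
\noindent\textbf{Step 1:} Take $\Phi$ from Lemma~\ref{lem:match} and let $\varphi:=\Phi^{-1}(u)\in C^\infty(\overline\Omega)$. From now on $\Phi,\Psi,k,\rho,M,m,h,B$ are evaluated at $\varphi$. Define the P-function and the trace-free Hessian
\[
P:=|\nabla\varphi|^2-2\varphi,\qquad E:=\nabla^2\varphi-\frac{\Delta\varphi}{n}I .
\]
Since $\nabla u=-\Psi\nabla\varphi$, the equations \eqref{eq:robin} and \eqref{eq:ode} give
\begin{equation}\label{eq:phi}
\Delta\varphi=n+kP,\qquad \tfrac12\nabla P=\nabla^2\varphi(\nabla\varphi)-\nabla\varphi .
\end{equation}
Consider the vector field
\[
Z:=\frac{h}{n-1}\Big(\nabla^2\varphi(\nabla\varphi)-\Delta\varphi\,\nabla\varphi\Big)+(2h+\Psi^2P)\nabla\varphi .
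\]
Write $A:=\nabla^2\varphi(\nabla\varphi,\nabla\varphi)$. By \eqref{eq:derivatives} and \eqref{eq:phi},
\begin{align*}
\dv\Big[\frac{h}{n-1}\big(\nabla^2\varphi(\nabla\varphi)-\Delta\varphi\nabla\varphi\big)\Big]
&=\frac{h|E|^2}{n-1}-\frac hn(\Delta\varphi)^2-2\Psi^2\big(A-\Delta\varphi|\nabla\varphi|^2\big),\\
\dv(2h\nabla\varphi)&=2h\Delta\varphi-4(n-1)\Psi^2|\nabla\varphi|^2,\\
\dv(\Psi^2P\nabla\varphi)&=\Psi^2\big(P\Delta\varphi-2kP|\nabla\varphi|^2+2A-2|\nabla\varphi|^2\big).
\end{align*}
The terms containing $A$ cancel. Inserting $\Delta\varphi=n+kP$, we get
\[
\dv Z=\frac{h|E|^2}{n-1}+h\Big(n-\frac{k^2P^2}{n}\Big)+\Psi^2\big(nP+kP^2-2(n-1)|\nabla\varphi|^2\big).
\]
Since $h+\Psi^2P=|\nabla u|^2+2G(u)-C$, this becomes
\begin{equation}\label{eq:divZ}
\dv Z=\frac{h|E|^2}{n-1}+\frac kn(n\Psi^2-kh)P^2+\Big[n\big(2G(u)-C\big)-(n-2)|\nabla u|^2\Big].
\end{equation}
The last bracket is the density in \eqref{eq:pohozaev}. Integrating, we obtain
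\begin{equation}\label{eq:interior}
\int_\Omega\Big(\frac{h|E|^2}{n-1}+\frac kn(n\Psi^2-kh)P^2\Big)
=\int_\Sigma\Big(\langle Z,\nu\rangle-(n-1)\beta\Phi^2-e\langle x,\nu\rangle\Big).
\end{equation}

\medskip
\noindent\textbf{Step 2:} Let $f:=\varphi|_\Sigma$ and $\chi:=\partial_\nu\varphi$. Derivatives of $f$ and $\chi$ are taken along $\Sigma$. The Robin condition and \eqref{eq:derivatives} give
\[
\chi=\frac{\beta\Phi}{\Psi},\qquad\nabla\chi=\beta(\rho-1)\nabla f .
\]
Recall that
\[
\nabla^2\varphi(\nabla\varphi,\nu)-\chi\Delta\varphi=\langle\nabla\chi,\nabla f\rangle-\II(\nabla f,\nabla f)-\chi\Delta_\Sigma f-H\chi^2 .
\]
We multiply by $h/(n-1)$ and integrate the term $\Delta_\Sigma f$ by parts, using $h'\chi=-2\beta m$. The first part of $Z$ then contributes
\begin{equation}\label{eq:b1}
\frac1{n-1}\int_\Sigma\Big(2\beta\big[(\rho-1)h-m\big]|\nabla f|^2-h\,\II(\nabla f,\nabla f)-hH\chi^2\Big)
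\end{equation}
to $\int_\Sigma\langle Z,\nu\rangle$. By the definitions of $J$ and $e$,
\begin{equation}\label{eq:H}
\beta Hu^2+|\nabla^\Sigma u|^2=B-e,\qquad\text{so}\qquad H\chi^2=\frac{\beta(B-e)}{\Psi^2}-\beta|\nabla f|^2 .
\end{equation}

For the second part of $Z$, note that on $\Sigma$
\[
\Psi^2P=\Psi^2|\nabla f|^2+B-h,\qquad \chi=\frac{\beta m}{(n-1)\Psi^2},\qquad (n-1)\beta\Phi^2=\frac{\beta m^2}{(n-1)\Psi^2}.
\]
Therefore
\begin{equation}\label{eq:b2}
(2h+\Psi^2P)\chi-(n-1)\beta\Phi^2=\frac{\beta}{n-1}\Big(m|\nabla f|^2+\frac{m(h+B)-m^2}{\Psi^2}\Big).
\end{equation}
We insert \eqref{eq:b1}, \eqref{eq:H} and \eqref{eq:b2} into \eqref{eq:interior}. The terms without derivatives factor, since $hB-m(h+B)+m^2=(h-m)(B-m)$. After multiplying by $n-1$ we reach the key identity:
\begin{equation}\label{eq:key}
\begin{aligned}
&\int_\Omega\Big(h|E|^2+\frac{n-1}{n}\,k(n\Psi^2-kh)P^2\Big)+\int_\Sigma\frac{\beta}{\Psi^2}(h-m)(B-m)\\
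&\qquad+\int_\Sigma\Big(h\,\II(\nabla f,\nabla f)+\beta\big[m+(1-2\rho)h\big]|\nabla f|^2\Big)
=\int_\Sigma e\Big(\frac{\beta h}{\Psi^2}-(n-1)\langle x,\nu\rangle\Big).
\end{aligned}
\end{equation}

\medskip
\noindent\textbf{Step 3:} Assume that $e\ge0$ and that (1) or (2) holds. In both cases $H\ge0$. We check that every term on the left of \eqref{eq:key} is nonnegative.
\begin{itemize}
\item \emph{The weight is positive.} Since $u$ is superharmonic, $\varphi$ attains its maximum $\bar t$ at a point of $\Sigma$. As $h$ is decreasing in $t$, it suffices to show that $h(\bar t)>0$. If $\bar t\le t_*$, then $h(\bar t)\ge m(\bar t)>0$ by Lemma~\ref{lem:match}. If $\bar t>t_*$, then $h(\bar t)>B(\bar t)$ by the same lemma, and $B(\bar t)\ge0$ by \eqref{eq:H}.

\item \emph{The coefficient of $P^2$ is nonnegative.} Indeed $k\ge0$, and $kh\le kM<n\Psi^2$ by Lemma~\ref{lem:turan}.

\item \emph{We have $(h-m)(B-m)\ge0$, with equality only where $f=t_*$.} This follows from Lemma~\ref{lem:match} and $B-m=(h-m)+(B-h)$.

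\item \emph{The gradient terms are nonnegative.} In case (2) we have $\rho=0$, so their sum is at least $\beta m|\nabla f|^2$. In case (1) it suffices to prove that
\begin{equation}\label{eq:grad}
(2\rho-1)h\le m .
\end{equation}
Since $h>0$ and $\rho<1$, this is clear if $\rho\le\frac12$ or $h\le m$. Otherwise $M>h>m\ge\Phi\Psi$. Lemma~\ref{lem:turan} gives $\rho M<(n-\rho)\Phi\Psi$, and hence
\[
(2\rho-1)h\le\rho M-(1-\rho)M<(n-\rho)\Phi\Psi-(1-\rho)\Phi\Psi=m .
\]
\end{itemize}

\medskip
\noindent\textbf{Step 4:} Now let $e\equiv0$. By \eqref{eq:key} and Step 3,
\[
E\equiv0\quad\text{in }\Omega,\qquad f\equiv t_*\quad\text{on }\Sigma .
\]
Taking the divergence of $E=0$ shows that $\Delta\varphi$ is constant. On $\Sigma$ we have $\Psi^2P=(B-h)(t_*)=0$, so this constant is $n$ by \eqref{eq:phi}. Thus $\varphi=\frac12|x-x_0|^2+b$ for some $x_0$ and $b$. Then $P\equiv-2b$, and so $b=0$. Finally, $\Sigma$ is a closed hypersurface contained in the sphere $\{\varphi=t_*\}$, so $\Omega=B_{\sqrt{2t_*}}(x_0)$.
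\end{proof}

\begin{remark}
The identity \eqref{eq:key} has the same form for all $n\geq2$, $\beta>0$ and $p\in[0,1]$. The bound $p\le1$ is needed only to construct the model and to determine the signs.
\end{remark}

\begin{remark}\label{rem:convex}
No curvature assumption is needed for \eqref{eq:key}. In Step 3 we used $H\ge0$ to make the weight positive, and the lower bound on $\II$ to control the single term $\int_\Sigma h\,\II(\nabla f,\nabla f)$. We do not know how to control this term on an arbitrary domain.
\end{remark}

\section{Proof of Theorem~\ref{thm:stationary}}\label{sec:stationary}

Let $u\ge0$ be a minimizer in \eqref{eq:lambdaq}, and put
\[
\mathcal E:=\int_\Omega|\nabla u|^2+\beta\int_\Sigma u^2 .
\]
By elliptic regularity, the strong maximum principle and Hopf's lemma, $u$ is smooth and positive on $\overline\Omega$. It solves \eqref{eq:robin} with $p=q-1$ and $\Lambda=\mathcal E/\int_\Omega u^q$.

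Let $\psi\in C^\infty(\Sigma)$ have mean zero. Extend $\psi\nu$ to a compactly supported smooth vector field $X$ on $\mathbb R^n$. For small $|t|$ set
\[
F_t(x):=s(t)\big(x+tX(x)\big),
\]
where $s(t)>0$ is chosen so that $|F_t(\Omega)|=|\Omega|$. Then $s(0)=1$ and $s'(0)=0$.

Let $\mathcal R(t)$ be the quotient in \eqref{eq:lambdaq} for the function $u\circ F_t^{-1}$ on $F_t(\Omega)$. We change variables and differentiate at $t=0$. Since $2G(u)=\frac{2\Lambda}{q}u^q$, the quantity $\mathcal E\,\mathcal R'(0)/\mathcal R(0)$ is the left-hand side of \eqref{eq:variation}. Therefore
\[
\frac{\mathcal R'(0)}{\mathcal R(0)}=\frac1{\mathcal E}\int_\Sigma J\psi .
\]

We have $\lambda_q(F_t(\Omega))\le\mathcal R(t)$, with equality at $t=0$. If $\Omega$ is stationary, then $\mathcal R(t)-\lambda_q(F_t(\Omega))$ has a minimum at $t=0$, so $\mathcal R'(0)=0$. If $\Omega$ is a local minimizer, then $\mathcal R$ itself has a minimum at $t=0$, and again $\mathcal R'(0)=0$. Since $\psi$ is arbitrary, $J$ is constant on $\Sigma$. By Theorem~\ref{thm:main}, $\Omega$ is a ball. \qed

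\section{Deficit estimate for the Robin torsion problem}\label{sec:deficit}

\begin{proof}[Proof of Corollary~\ref{cor:deficit}]
Take $C:=-\max_\Sigma J>0$, so that $0\le e\le\osc_\Sigma J$. For $g\equiv n$, the data of Lemma~\ref{lem:match} are
\[
\Phi(t)=\frac{R^2}{2}+\frac R\beta-t,\qquad t_*=\frac{R^2}{2},\qquad \Psi=1,\qquad k=\rho=0 .
\]
Consequently $E=-(\nabla^2u+I)$ and
\[
h=(n-1)\Big(2u-\frac R\beta\Big),\qquad m=(n-1)u,\qquad B-m=\Big(u-\frac R\beta\Big)\big(\beta^2u+\beta R+n+1\big).
\]
Place the origin in $\Omega$, so that $\langle x,\nu\rangle\ge0$. We divide \eqref{eq:key} by $n-1$ and discard the gradient terms, which are nonnegative by Step 3. Since $\beta\int_\Sigma u=n|\Omega|$, this gives
\begin{equation}\label{eq:deficit}
\int_\Omega\Big(2u-\frac R\beta\Big)|\nabla^2u+I|^2+\frac{n+1}{\beta}\int_\Sigma(\beta u-R)^2\le\int_\Sigma e\,(2\beta u-R)\le2n|\Omega|\,\osc_\Sigma J .
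\end{equation}

It remains to bound the weight from below. By \eqref{eq:H}, on $\Sigma$ we have
\[
B=\beta^2u^2+2nu-R^2-\frac{n+1}{\beta}R\ge0 .
\]
This expression is increasing for $u>0$ and negative at $u=\frac{(n+1)R}{2n\beta}$. Hence $u\ge\frac{(n+1)R}{2n\beta}$ on $\Sigma$, and also in $\Omega$ because $u$ is superharmonic. Thus $2u-R/\beta\ge R/(n\beta)$, and the corollary follows from \eqref{eq:deficit}.
\end{proof}

\end{document}
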